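\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The possible Lascar and Morley ranks in differentially closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Uu}{\mathbb U}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Aa}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\DeclareMathOperator{\MR}{MR}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cb}{cb}
\DeclareMathOperator{\Der}{Der}

\begin{document}
\maketitle

We determine exactly which values the Lascar rank, the Morley rank and the
order of a type can take together in DCF$_0$. The \emph{order} of $\tp(a/K)$
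is the transcendence degree of $K\langle a\rangle$ over $K$. When it is
finite, $U\le\MR\le\ord$. For a definable set, each of the three is the
supremum over the types in the set.

Hrushovski and Scanlon \cite{HS} showed that the two ranks can differ. Their
examples have order at least $5$, and they asked about smaller orders. On sets
of order $2$ the ranks agree, by an argument of Marker and Pillay which
Freitag and Moosa \cite{FM} extended to arbitrary parameters. Freitag
\cite{F} then used planar vector fields to give an example of order $3$. We
show that, for types, the argument in order $2$ yields the only restriction.

\begin{main}\label{A}
Let $1\le u\le r\le n$ be integers. There is a complete type with Lascar rank
$u$, Morley rank $r$ and order $n$, except when $u=1$ and $r=n\ge2$, in which
case there is none. The type can be taken to be a stationary type over $\Q$.
\end{main}

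\begin{main}\label{B}
If $1\le u\le r$ and $n\ge\max(r,\,2r-2u+1)$, there is a $0$-definable set
with Lascar rank $u$, Morley rank $r$ and order $n$. The bound on $n$ is best
possible when $u=1$ and when $r\le 2u-1$.
\end{main}

\begin{main}\label{C}
The pairs $(U(p),\MR(p))$, for $p$ a nonalgebraic type in finitely many
variables, are exactly the pairs of ordinals $(\alpha,\beta)$ with
$0<\alpha\le\beta<\alpha+\omega$ and $\beta<\omega^2$. Each is also the pair
of ranks of a $0$-definable set.
\end{main}

In particular there are definable sets of Lascar rank $1$ and any finite
Morley rank $r\ge1$, and the least order of such a set is $2r-1$. We know of
no earlier example in DCF$_0$ of a minimal type (one of Lascar rank $1$) whose
Morley rank exceeds $1$. With two commuting derivations, Kowalski \cite{K} has
recently found a minimal type of Morley rank $\omega$. We leave open the
least order of a definable set when $u\ge2$ and $r\ge2u$; see
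Question~\ref{open}.

The restrictions are proved in \S\ref{bounds}. In \S\ref{time} we rescale a
vector field, on a finite cover, so that the ranks of the resulting equation
can be read off from the invariant subvarieties. The use of invariant
distributions to exclude factors of a vector field follows Jaoui \cite{J1,J2},
and residues were used for related purposes in \cite{R2,FJMN}. Suitable vector
fields are constructed in \S\ref{examples}. There we use an idea of Bell,
Launois, Le\'on S\'anchez and Moosa \cite{BLLM}: a Manin kernel, spread out
over its base curve, is a vector field with a dense set of invariant curves
and no nonconstant first integral. Infinite ranks are treated in
\S\ref{infinite}.

\section{Upper bounds for Morley rank}\label{bounds}

Let $\Uu$ be a saturated model of DCF$_0$, with field of constants $\Cc$.
Ranks and order are preserved by nonforking extension, so we mostly consider
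types over $\Uu$, realized in a larger differentially closed field. For these,
Morley rank is Cantor--Bendixson rank. We often use the fact that a
differential field $K$ is linearly disjoint from the constants of any
extension, over the constants of $K$.

We need a special case of the Freitag--Moosa extension of a theorem of
Jouanolou and Hrushovski.

\begin{theorem}[{\cite[Theorem B]{FM}}]\label{jou}
Let $F$ be a finitely generated differential field and let $a$ have finite
order $n$ over $F$. Suppose that every constant of $F\langle a\rangle$ is
algebraic over $F$. Then the Kolchin locus of $a$ over $F$ has only finitely
many $F$-irreducible Kolchin closed subsets of order $n-1$.
\end{theorem}

The next lemma is the Marker--Pillay argument, in arbitrary order.

\begin{lemma}\label{gap}
A minimal type $p$ over $\Uu$ of order $n\ge2$ has a neighborhood in which
every other type has order at most $n-2$.
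\end{lemma}

\begin{proof}
Choose a finitely generated $F$ such that $p$ is the unique nonforking
extension of $p|F$. Let $a$ realize $p$, and let $Z$ be its Kolchin locus over
$F$. If a constant $c\in F\langle a\rangle$ were transcendental over $F$, then
$\tp(a/Fc)$ would be a forking extension of $p|F$ of order $n-1>0$. So
Theorem~\ref{jou} applies. Remove from $Z$ the finitely many subsets it
provides, and let $q\neq p$ lie in what remains. If $q|F=p|F$, then $q$ forks
over $F$ and is algebraic. Otherwise $\ord(q)\le\ord(q|F)\le n-2$.
\end{proof}

\begin{cor}\label{upper}
A minimal type of order $n\ge2$ has Morley rank at most $n-1$. A definable set
$X$ with $U(X)=1$ satisfies $\ord(X)\ge2\MR(X)-1$.
\end{cor}

\begin{proof}
The first statement follows from the lemma, since $\MR\le\ord$. For the
second, every type $p$ in $X$ has finite order $n$, and we show by induction
that $\MR(p)\le(n+1)/2$. This is clear if $n\le1$. If $n\ge2$, the other types
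of $X$ near $p$ have Morley rank at most $(n-1)/2$, by the lemma and the
induction hypothesis.
\end{proof}

\section{Changing time}\label{time}

Let $V$ be a geometrically irreducible affine variety over $\Q$, let $v$ be a
derivation of $\Q[V]$, and let $t\in\Q[V]$ satisfy $vt=1$. For an
algebraically closed field $k\supseteq\Q$, extend $v$ to $k[V]$ by
$k$-linearity. An \emph{invariant subvariety} over $k$ is an irreducible
closed $W\subseteq V_k$ whose ideal is stable under $v$. Unless another field
is mentioned, $k=\Cc$. Note that $t$ is nonconstant on $W$.

Call an integer $j$ \emph{good} if every invariant subvariety meets $\{t=j\}$.
The same then holds over every $k$, since each subvariety is defined over a
countable field, which embeds in $\Cc$. We call $V=(V,v,t)$ a \emph{flow} if
all but finitely many integers are good.

A \emph{first integral} of $W$ is an element of $k(W)$ killed by $v$. Let
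$\iota(W)$ be the transcendence degree over $k$ of the field of first
integrals. Define an integer $\cb(W)\ge0$ by the rule that $\cb(W)\ge j+1$ if
and only if the invariant subvarieties $W_1\subsetneq W$ with $\cb(W_1)\ge j$
have Zariski dense union in $W$.

\begin{lemma}\label{easy}
$\iota(W)\le\cb(W)\le\dim W-1$.
\end{lemma}

\begin{proof}
Use induction on $\dim W$. The second inequality holds because invariant
subvarieties have positive dimension. For the first, let $f_1,\dots,f_e$ be
algebraically independent first integrals, with $e\ge1$. A general point of
$W$ lies on a component of a level set of $f_1$ on which $f_2,\dots,f_e$
remain independent. The closure of this component is invariant, and has
$\cb\ge e-1$.
\end{proof}

For the next two lemmas, let $W$ be an invariant subvariety of dimension $n$
over $k$, let $L:=k(W)$, and let $j$ be a good integer. A bar over a field
denotes its algebraic closure.

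\begin{lemma}\label{taylor}
There are a finitely generated field $\kappa/k$ of transcendence degree $n-1$
and a $k$-embedding $\phi:L\to\kappa((\tau))$ taking $v$ to $d/d\tau$ and $t$
to $j+\tau$. It maps $k[W]$ into $\kappa[[\tau]]$, and the constant terms of
these series generate $\kappa$.
\end{lemma}

\begin{proof}
As $t-j$ is a nonzero nonunit of $k[W]$, it lies in a prime $P$ of height one.
Let $\kappa$ be the fraction field of $k[W]/P$, and put
$\phi(f):=\sum_{i\ge0}(v^if\bmod P)\,\tau^i/i!$. The kernel of this
homomorphism is a prime contained in $P$ and not containing $t-j$. So it is
zero.
\end{proof}

Let $\Pi:=\bigcup_e\bar\kappa((\tau^{1/e}))$, an algebraically closed field.
Extend $\phi$ in any way to $\bar L\to\Pi$. It still takes $v$ to $d/d\tau$.
Derivations from $L$ to $\Pi$ along $\phi$ extend uniquely to $\bar L$, and we
identify them with their extensions. Each $\partial\in\Der_k(\bar\kappa)$ acts
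on $\Pi$ coefficientwise, and commutes with $d/d\tau$.

Choose $f_1,\dots,f_{n-1}\in k[W]$ whose constant terms form a transcendence
basis of $\kappa/k$, and let $\partial_1,\dots,\partial_{n-1}$ be the
derivations dual to that basis. The matrix $(\partial_i\phi(f_l))$ is the
identity modulo $\tau$. Hence the $\partial_i\circ\phi$ form a basis of
$\Der_{k(t)}(L,\kappa((\tau)))$, and therefore also a $\Pi$-basis of
$\Der_{k(t)}(L,\Pi)$.

\begin{lemma}\label{flat}
Let $R$ be an $\bar L$-subspace of $\Der_{k(t)}(\bar L)$ with
$[v,R]\subseteq R$. Let $R_\phi\subseteq\Der_{k(t)}(L,\Pi)$ be the $\Pi$-span
of $\{\phi\circ\eta:\eta\in R\}$. Then $R_\phi$ has a basis consisting of
derivations $\partial\circ\phi$ with $\partial\in\Der_k(\bar\kappa)$.
\end{lemma}

\begin{proof}
The operator $\nabla\theta:=(d/d\tau)\circ\theta-\theta\circ v$ sends
$\phi\circ\eta$ to $\phi\circ[v,\eta]$, and satisfies the Leibniz rule. So it
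preserves $R_\phi$. In the basis $(\partial_i\circ\phi)$ it acts by
differentiating coordinates. Take the reduced echelon basis of $R_\phi$ in
these coordinates. Applying $\nabla$ to one of its vectors gives a vector of
$R_\phi$ whose pivot coordinates vanish, which must be zero. Thus the echelon
basis has coordinates in $\bar\kappa$.
\end{proof}

Our test for minimality is the following.

\begin{theorem}[\cite{MP,HSo,PZ}]\label{dich}
Let $k$ be an algebraically closed differential field, and let $a$ have finite
order $n>0$ over $k$. Suppose that every differential field $M$ with
$k\subsetneq M\subseteq\overline{k\langle a\rangle}$ has transcendence degree
$n$ over $k$. Then $\tp(a/k)$ is minimal or almost internal to the constants.
\end{theorem}

Indeed, the type has no proper fibrations. By \cite[Proposition 2.3]{MP} it is
then almost internal to a non-locally modular minimal type, or interalgebraic
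with a tuple of independent realizations of a minimal type over $k$. In the
first case the dichotomy theorem \cite{HSo,PZ} makes it almost internal to the
constants. In the second, the hypothesis forces the tuple to have length one.

Now fix a flow $V$. Adding an integer to $t$, assume that $0$ and $1$ are
good. Choose generators $x=(x_1,\dots,x_{N-1})$ of $\Q[V]$, and set
\[
 s^N=t,\qquad g:=\frac{1+sx_1+\dots+s^{N-1}x_{N-1}}{t-1},\qquad
 \delta:=g^{-1}v .
\]
For any invariant $W$ over $k$, Lemma~\ref{taylor} with $j=0$ shows that
$Z^N-t$ is irreducible over $k(W)$. So $g\ne0$ in the field $k(W)(s)$, and
$\delta$ is a derivation of that field. The point of this choice is that the
residues of $g\,dt$, on the $N$ sheets above $t=1$, record all the coordinates
of $W$.

\begin{prop}\label{minimal}
Let $W$ be an invariant subvariety over $k$ with $\iota(W)=0$. Then the type
of $(x,s)$ over $k$ given by the differential field $(k(W)(s),\delta)$ is
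minimal.
\end{prop}

\begin{proof}
We may assume $n:=\dim W\ge2$. Let $L:=k(W)$. The field of constants of
$\bar L$, for $v$ or for $\delta$, is $k$. We apply Theorem~\ref{dich}.

\medskip\noindent\emph{Step 1: there is no intermediate field.}
Suppose that $k\subsetneq M\subseteq\bar L$ is stable under $\delta$ and has
transcendence degree less than $n$. Then $D:=\Der_M(\bar L)$ is nonzero,
$[\delta,D]\subseteq D$, and $v\notin D$. Since
$[v,\eta]=g[\delta,\eta]-\eta(g)\delta$, the space $D+\bar Lv$ is stable under
$[v,\cdot\,]$. Since $vt=1$, so is the nonzero space
\[
 R:=(D+\bar Lv)\cap\Der_{k(t)}(\bar L)=\{\eta-\eta(t)v:\eta\in D\}.
\]
Fix a basis $(\eta_i)$ of $\Der_{k(t)}(L)$. Let $L_1$ be generated over $L$ by
the coordinates of the reduced echelon basis of $R$ with respect to
$(\eta_i)$. The space $R_\phi$ of Lemma~\ref{flat} depends only on $\phi|L_1$.

First expand at $j=0$. The two bases $(\phi\circ\eta_i)$ and
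$(\partial_i\circ\phi)$ differ by a matrix over $\kappa((\tau))$. By
Lemma~\ref{flat}, $R_\phi$ has a basis whose coordinates with respect to
$(\phi\circ\eta_i)$ lie in $\bar\kappa((\tau))$. The same is then true of its
reduced echelon basis, so $\phi(L_1)\subseteq\bar\kappa((\tau))$. As
$\phi(t)=\tau$, it follows that $Z^N-t$ is irreducible over $L_1$.

For the rest of the proof expand at $j=1$, so that $\kappa$ and $\Pi$ now
refer to this expansion. Fix an extension of $\phi$ to $L_1$. By the
irreducibility just proved, for each $N$th root of unity $\zeta$ it extends
further to $\phi_\zeta:\bar L\to\Pi$ with
$\phi_\zeta(s)=\zeta(1+\tau)^{1/N}$. Writing $\xi_i\in\kappa$ for the constant
term of $\phi(x_i)$, we have
\[
 \phi_\zeta(g)\in\frac{\rho_\zeta}{\tau}+\kappa[[\tau]],\qquad
 \rho_\zeta:=1+\sum_{i=1}^{N-1}\zeta^i\xi_i .
\]
Each $\xi_i$ is a $k$-linear combination of the $\rho_\zeta$, so the
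$\rho_\zeta$ generate $\kappa$ over $k$.

The spaces $R_{\phi_\zeta}$ all coincide. By Lemma~\ref{flat} there is
therefore a single nonzero $\partial\in\Der_k(\bar\kappa)$ with
$\partial\circ\phi_\zeta\in R_{\phi_\zeta}$ for every $\zeta$. Fix $\zeta$,
identify $\bar L$ with its image under $\phi_\zeta$, and write $v$ for
$d/d\tau$ on all of $\Pi$. As $R\subseteq D+\bar Lv$, there is $\lambda\in\Pi$
such that $\partial+\lambda v$ kills $M$. Since $\delta M\subseteq M$, the
derivation
\[
 [\partial+\lambda v,\ g^{-1}v]=-g^{-2}\bigl(\partial g+v(\lambda g)\bigr)\,v
\]
also kills $M$. But $v$ does not kill $M$, so $\partial g=-v(\lambda g)$. The
derivative of a Puiseux series has no term in $\tau^{-1}$. Hence
$\partial\rho_\zeta=0$. This holds for every $\zeta$, so $\partial=0$, a
contradiction.

\medskip\noindent\emph{Step 2: the type is not almost internal to the
constants.}
For fields $K,K_1\supseteq k$, write $KK_1$ for the fraction field of
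$K\otimes_kK_1$. Almost internality would give a differential field
$K\supseteq k$ such that $F:=K\,L(s)$ contains $n$ constants algebraically
independent over $K$.

As $n\ge2$, we can choose $\zeta$ with $\rho:=\rho_\zeta\notin k$. Then
$\phi_\zeta$ embeds $F$ in $K\kappa((\tau))$. The derivation of $F$ becomes
$\delta_K+g^{-1}d/d\tau$, where $\delta_K$ acts on coefficients, extends the
derivation of $K$, and kills $\kappa$. Let $c=c_0\tau^\nu+\cdots$ be a
constant of $F$, with $c_0\ne0$. Since $g^{-1}=\tau/\rho+\cdots$, we get
\[
 \delta_K(c_0)/c_0=-\nu/\rho .
\]
Complete $\kappa$ at a discrete valuation, trivial on $k$, at which $\rho$
vanishes. This embeds $\kappa$ over $k$ in some $\kappa_1((\sigma))$, and
$K\kappa$ in $K\kappa_1((\sigma))$, with $\delta_K$ acting on coefficients.
There $\delta_K(c_0)/c_0$ has no pole, while $1/\rho$ has one. So $\nu=0$.

Thus $c\mapsto c_0$ embeds the constant field of $F$ in the constant field of
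$(K\kappa,\delta_K)$, over the constants of $K$. By linear disjointness,
$K\kappa$ then contains $n$ elements algebraically independent over $K$. But
its transcendence degree over $K$ is $n-1$.
\end{proof}

Let $X(V)$ be the $0$-definable set of $(x,s)\in V\times\Aa^1$ satisfying
\[
 s^N=t,\qquad t\ne0,1,\qquad g\ne0,\qquad x_i'=g^{-1}\,v(x_i)\quad(1\le i<N).
\]
For a solution $(x,s)$, the Zariski locus $W$ of $x$ over $\Cc$ is invariant,
and $\Cc\langle x,s\rangle=(\Cc(W)(s),\delta)$. We say that $\tp(x,s/\Uu)$
\emph{belongs to} $W$. Every invariant $W$ arises in this way, and it
determines $\tp(x,s/\Cc)$. Let $p_W$ be the nonforking extension of this type
to $\Uu$. The cover $s^N=t$ of $V$ is geometrically irreducible, so $p_V$ is
the nonforking extension of a stationary type over $\Q$.

\begin{prop}\label{ranks}
For every invariant subvariety $W$,
\[
 U(p_W)=1+\iota(W),\qquad \MR(p_W)=1+\cb(W),\qquad \ord(p_W)=\dim W .
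\]
Every other type belonging to $W$ has order at most $\iota(W)$. Hence $X(V)$
has Lascar rank $1+\max_W\iota(W)$, Morley rank $1+\max_W\cb(W)$, and order
$\dim V$.
\end{prop}

\begin{proof}
The order of $p_W$ is clear. Let $a=(x,s)$ realize a type belonging to $W$,
and let $k$ be the algebraic closure of the constant field of $\Cc(a)$. It has
transcendence degree $\iota(W)$ over $\Cc$. The locus of $x$ over $k$ is
invariant and has no first integrals outside $k$. So $\tp(a/k)$ is minimal by
Proposition~\ref{minimal}, and additivity of finite Lascar rank gives
$U(a/\Cc)=1+\iota(W)$.

Suppose $\tp(a/\Uu)\ne p_W$. As $k$ is independent from $\Uu$ over $\Cc$, the
tuple $a$ forks with $\Uu$ over $k$. It is therefore algebraic over $\Uu(k)$,
and has order at most $\iota(W)$ over $\Uu$.

We compute $\MR(p_W)$ by induction on $\dim W$. Put $j:=\cb(W)$. By quantifier
elimination, a basis of neighborhoods of $p_W$ in $X(V)$ is given by the
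conditions $x\in W\setminus Z$, where $Z\subsetneq W$ is Zariski closed over
$\Uu$. Here we use that the cover $s^N=t$ of $W$ is finite and irreducible.

Zariski density is preserved by extension of the base field. So if $j>0$, each
such neighborhood contains some $p_{W_1}$ with $W_1\subsetneq W$ and
$\cb(W_1)\ge j-1$. Hence $\MR(p_W)\ge j+1$. This also holds for $j=0$, since
$p_W$ is nonalgebraic.

Conversely, some proper closed $Z\subset W$ contains all invariant
$W_1\subsetneq W$ with $\cb(W_1)\ge j$. Let $q\ne p_W$ lie in the
corresponding neighborhood, and let $q$ belong to $W_1$. Then $W_1=W$ or
$\cb(W_1)<j$. If $q=p_{W_1}$, induction gives $\MR(q)\le j$. If not,
$\MR(q)\le\iota(W_1)\le\cb(W_1)\le j$ by Lemma~\ref{easy}. So
$\MR(p_W)\le j+1$.
\end{proof}

\section{Flows with many invariant subvarieties}\label{examples}

It remains to construct flows with prescribed $\iota$, $\cb$ and dimension.
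The dimension can always be raised.

\begin{lemma}\label{pad}
For every flow $V$ there are a flow $V^+$ of dimension $\dim V+1$ and a
bijection $W\mapsto W^+$ between their invariant subvarieties, taking $V$ to
$V^+$ and preserving $\iota$ and $\cb$.
\end{lemma}

\begin{proof}
Take a good integer $j$, and put $W^+:=(W\setminus\{t=j\})\times\Aa^1$. Extend
$v$ to the new coordinate $z$ by $vz=1/(t-j)$. Each $W^+$ is invariant. Let
$W^*\subseteq V^+$ be invariant, and let $W$ be the closure of its image in
$V$. If $W^*\ne W^+$, then $z|W^*$ is algebraic over $\Cc(W)$. Expanding at
$j$ gives a Puiseux series with derivative $1/\tau$, which is impossible.

So the $W^+$ are the only invariant subvarieties. It follows that $V^+$ is a
flow and that $\cb(W^+)=\cb(W)$. The closures of the components of the level
sets of a first integral of $W^+$ are invariant, hence unions of lines
$\{w\}\times\Aa^1$. So the first integral lies in $\Cc(W)$.
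\end{proof}

\begin{lemma}\label{torus}
Let $\lambda_1,\dots,\lambda_m\in\Q[\alpha_1,\dots,\alpha_e]$. On
$\Gm\times\Aa^e\times\Gm^m$, with coordinates $(t,\alpha,y)$, put
\[
 vt=1,\qquad v\alpha_i=0,\qquad vy_i=\lambda_i(\alpha)\,y_i/t .
\]
This is a flow. Let $W$ be invariant, let $Z$ be the closure of its image in
$\Aa^e$, and let $\ell$ be the dimension of the $\Q$-span of
$1,\lambda_1,\dots,\lambda_m$ in $\Cc(Z)$. Then
$\iota(W)\le\dim Z+m+1-\ell$.
\end{lemma}

\begin{proof}
To see that every nonzero integer is good, we may work over $\mathbb C$. An
invariant subvariety containing $(t,\alpha,y)$ contains the whole trajectory
of the vector field $tv$ through it, namely
\[
 \bigl(t\exp(z),\ \alpha,\ (y_i\exp(\lambda_i(\alpha)z))_i\bigr),
 \qquad z\in\mathbb C .
\]

The functions $t,y_1,\dots,y_m$ on $W$ are eigenvectors of $tv$, and their
eigenvalues $1,\lambda_1,\dots,\lambda_m$ are first integrals. Choose $\ell$
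of these functions with $\Q$-linearly independent eigenvalues. Distinct
monomials in them have distinct eigenvalues, so are linearly independent over
the field of first integrals. Thus
$\iota(W)+\ell\le\dim W\le\dim Z+m+1$.
\end{proof}

\begin{cor}\label{full}
For $e\ge1$ and $m\ge0$ there is a flow $V$ of dimension $e+m+1$ with
$\iota(V)=e$ and $\cb(V)=e+m$.
\end{cor}

\begin{proof}
Take $\lambda_i=\alpha_1^i$. The $\alpha_i$ are first integrals, and
$\ell=m+1$ on $V$. So $\iota(V)=e$. For an integer $q$, the invariant
hypersurface $\alpha_1=q$ has the $e+m-1$ independent first integrals
$\alpha_2,\dots,\alpha_e$ and $y_it^{-q^i}$. These hypersurfaces have dense
union, and Lemma~\ref{easy} gives $\cb(V)=e+m$.
\end{proof}

To obtain Lascar rank $1$ we need flows with no nonconstant first integral.
These come from Manin kernels. Let $K$ be a finite extension of $\Q(t)$ with
derivation $d/dt$, viewed inside $K_0:=\overline{\Cc(t)}$. For a semiabelian
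variety $G$ over $K$, let $\tilde G$ be its universal vectorial extension. A
\emph{$D$-group structure} on $\tilde G$ is an extension of the derivation to
the structure sheaf which respects the group law. It defines a first order
differential equation on $\tilde G$, whose solutions form a group
$\tilde G^\partial$. We quote the following facts.

\begin{theorem}\label{manin}\
\begin{enumerate}
\item[(a)] \textup{(\cite[\S3]{BP}, \cite{Mar})} $\tilde G$ has a unique
$D$-group structure. It is functorial in $G$, and for a split torus the
solutions are the constant points. The torsion of $\tilde G$ is Zariski dense
and lies in $\tilde G^\partial$.
\item[(b)] \textup{(\cite{HSo}, \cite{Mar})} If $E$ is an elliptic curve with
nonconstant $j$-invariant, then $\tilde E^\partial$ is strongly minimal of
order $2$, and orthogonal to the constants. Two such curves which are not
geometrically isogenous give orthogonal sets.
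\item[(c)] \textup{(Theorem of the kernel, \cite{Man})} For such $E$, every
$K_0$-point of $\tilde E^\partial$ is torsion.
\end{enumerate}
\end{theorem}

Over a small enough affine curve $B$ with function field $K$, \'etale over the
$t$-line, these groups extend to smooth group schemes. The $D$-structures
become vector fields $v$ on the total spaces, with $vt=1$. We keep the same
letters for the group schemes. A \emph{torsion curve} is a component, over
$\Cc$, of the kernel of multiplication by a positive integer. Torsion curves
are invariant, finite \'etale over $B$, and pairwise disjoint. Let
$\tilde E^\circ\subset\tilde E$ be the preimage of the complement of the zero
section of $E$. It is affine of dimension $3$, and contains all the nonzero
torsion curves of $\tilde E$.

\begin{lemma}\label{semiab}
For $m\ge0$ there is a flow $V$ of dimension $m+3$ with $\iota(V)=0$ and
$\cb(V)=m+1$.
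\end{lemma}

\begin{proof}
Let $E$ be the curve $y^2=x(x-1)(x-t)$. For $1\le i\le m$ let $Q_i$ be a point
with $x=i+1$, and let $K:=\Q(t,Q_1,\dots,Q_m)$. The quadratic extension
generated by $Q_i$ has $t=i+1$ as its only finite branch point. So $B$ is
geometrically irreducible, and some automorphism of $K$ negates $Q_i$ and
fixes the other points. Also $Q_i$ is not torsion, because torsion points are
unramified at places of good reduction. It follows that the $Q_i$ are linearly
independent over $\mathbb Z$.

Let $G$ be the extension of $E$ by $T:=\Gm^m$ with class $(Q_1,\dots,Q_m)$. If
a character $\chi\in\mathbb Z^m$ of $T$ extends to $G$ over $K_0$, then
$\sum\chi_iQ_i=0$, so $\chi=0$. The group $\tilde G=G\times_E\tilde E$ is a
$T$-torsor over $\tilde E$. Let $V$ be the preimage of $\tilde E^\circ$ in its
total space. This is an affine variety of dimension $m+3$.

Let $W\subseteq V$ be invariant. Its generic point, with the derivation $v$,
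is a point $\gamma$ of $\tilde G^\partial$ in a differential extension of
$K_0$. Let $P\in\tilde E^\partial$ be its image. By Theorem~\ref{manin}, $P$
is either torsion or generic in $\tilde E$ over $K_0$.

Suppose $P$ is torsion. As $T$ is divisible, $P$ lifts to a torsion point of
$\tilde G$, and $\gamma$ differs from this lift by a constant point of $T$.
Hence $W$ is the closure of $\Gamma\cdot Z$, for a torsion curve
$\Gamma\subset V$ and a subvariety $Z\subseteq T$ over $\Cc$. So
$\dim W\le m+1$, and $W$ maps onto $B$.

Suppose $P$ is generic. We show that $W=V$. The generic fiber of
$\tilde G\to\tilde E$ has coordinate ring
$K_0(P)[w_1^{\pm1},\dots,w_m^{\pm1}]$, where $T$ acts by scaling the $w_i$.
Translation by $T(\Cc)$ commutes with $v$, so $vw_i/w_i\in K_0(P)$. If
$W\ne V$, the ideal of $\gamma$ in this ring is nonzero, proper and
$v$-stable. Choose a nonzero element of it with as few terms as possible,
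normalized so that one term is $1$. Its derivative has fewer terms, so is
zero. Thus each of its terms is killed by $v$. It has at least two terms,
which gives $f=hw^\chi$ with $h\in K_0(P)^\times$, $\chi\ne0$ and $vf=0$.

Consider the divisor of $f$ on $\tilde G$ over $K_0$. It is stable under $T$,
so its components are preimages of curves in $\tilde E$. At the generic point
of a component write $f=\epsilon\pi^\nu$, with $\epsilon$ a unit, $\pi$ a
uniformizer and $\nu\ne0$. Then $\nu\,v\pi/\pi=-v\epsilon/\epsilon$ is
regular, so the ideal of the component is $v$-stable. The generic point of the
corresponding curve would be an element of $\tilde E^\partial$ of order $1$
over $K_0$, contrary to Theorem~\ref{manin}(b). So $f$ is a unit on
$\tilde G$. By Rosenlicht's theorem \cite{R1}, a unit on a connected algebraic
group is a scalar times a character. This character factors through $G$ and
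extends $\chi$, a contradiction.

Thus every invariant subvariety maps onto $B$, and $V$ is a flow. The proper
ones have dimension at most $m+1$. So there are no invariant hypersurfaces,
whence $\iota(V)=0$, and $\cb(V)\le m+1$ by Lemma~\ref{easy}. Finally, the
invariant subvarieties $\Gamma\cdot T$ have dense union. Each has $m$
independent first integrals, given by multiplication by the order of $\Gamma$,
which maps it onto $T$. So $\cb(V)=m+1$.
\end{proof}

In the last two constructions $\iota$ is large on special subvarieties. For
definable sets we must bound it on all of them.

\begin{lemma}\label{sets}
For $e\ge m\ge0$ and $h\ge0$ there is a flow $V$ of dimension $e+m+2h+1$ with
\[
 \iota(V)=\max_W\iota(W)=e,\qquad \cb(V)=\max_W\cb(W)=e+m+h .
\]
\end{lemma}

\begin{proof}
Let $V_0$ be the flow of Lemma~\ref{torus} with $\lambda_i=\alpha_i$. In the
notation of that lemma, at least $\dim Z-(e-m)$ of $\alpha_1,\dots,\alpha_m$
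are algebraically independent on $Z$. So $\ell\ge1+\dim Z-e+m$, and every
invariant subvariety of $V_0$ has $\iota\le e$.

For $1\le i\le h$ let $E_i$ be the curve $y^2=x(x-1)(x-t+2i)$. Their
$j$-invariants have different sets of poles, so no two are geometrically
isogenous. Spread them out over one open subset $B$ of the $t$-line, restrict
$V_0$ to $B$, and put
\[
 V:=V_0\times_B\tilde E_1^\circ\times_B\dots\times_B\tilde E_h^\circ .
\]

Let $W\subseteq V$ be invariant, with generic point $(a,P_1,\dots,P_h)$,
regarded as before as a tuple in a differential extension of $K_0$. Let
$W_0\subseteq V_0$ be the locus of $a$. Let $I$ be the set of $i$ for which
$P_i$ is not algebraic over $K_0$. The other $P_i$ are torsion. The type of
$a$ over $K_0$ is analyzable in the constants. By Theorem~\ref{manin}(b), the
$P_i$ with $i\in I$ are therefore independent generics over $K_0(a)$, and
remain so when constants are adjoined.

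It follows that first integrals of $W$ are algebraic over $\Cc(W_0)$, so
$\iota(W)=\iota(W_0)\le e$. Equality holds for $V$, because of the $\alpha_i$.
It also follows that $W$ is the product over $B$ of the $\tilde E_i^\circ$,
$i\in I$, with a component of a finite \'etale cover of $W_0$. So $W$ maps
onto $W_0$, and $V$ is a flow. Moreover $\dim W=\dim W_0+2|I|$.

On passing to a proper invariant subvariety of $W$, neither $\dim W_0$ nor
$|I|$ increases, and one of them decreases. By induction,
\[
 \cb(W)\le\dim W_0-1+|I|\le e+m+h .
\]
For the lower bound, successively set $\alpha_1,\dots,\alpha_m$ equal to
integers, and then require $P_1,\dots,P_h$ to lie on torsion curves, taking
components each time. At each of these $m+h$ steps the possible choices are
proper invariant subvarieties with dense union in the preceding variety. At
the end there are $e$ independent first integrals: $y_it^{-\alpha_i}$ for
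$i\le m$, and $\alpha_{m+1},\dots,\alpha_e$. By Lemma~\ref{easy},
$\cb(V)\ge e+m+h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Corollary~\ref{upper} rules out the exceptional case. In the other cases we
use $p_V$ and Proposition~\ref{ranks}. By Lemma~\ref{pad} it is enough to
attain the least permitted order. If $u\ge2$, Corollary~\ref{full} with
$e=u-1$ and $m=r-u$ gives order $r$. If $u=1<r$, Lemma~\ref{semiab} with
$m=r-2$ gives order $r+1$. If $u=r=1$, take $V=\Aa^1$ and $v=d/dt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Lemma~\ref{sets} with $e=u-1$, $m=\min(r-u,u-1)$ and $h=r-u-m$. By
Proposition~\ref{ranks}, $X(V)$ has Lascar rank $u$, Morley rank $r$ and order
$r+h=\max(r,2r-2u+1)$. Lemma~\ref{pad} gives all larger orders. When
$r\le2u-1$ the bound is $n\ge r$, which always holds. When $u=1$ it is
$n\ge2r-1$, which is necessary by Corollary~\ref{upper}.
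\end{proof}

\section{Infinite rank}\label{infinite}

A type $p$ of differential transcendence degree $d$ in DCF$_0$ satisfies
\begin{equation}\label{omega}
 \omega d\le U(p)\le\MR(p)<\omega(d+1)
\end{equation}
(see \cite{Pong}). So no pairs occur other than those listed in
Theorem~\ref{C}. The finite pairs are given by Theorems~\ref{A} and~\ref{B}.
For the rest we use the same flows, but allow motion along them at an
arbitrary speed. Given a flow $V$ and $d\ge1$, put
\[
 Y:=\{(x,b)\in V\times\Aa^{d-1}:\ x_i'=t'\,v(x_i)\text{ for all }i\}.
\]
This is a $0$-definable set, whose types have differential transcendence
degree at most $d$.

\begin{lemma}\label{free}
The types over $\Uu$ in $Y$ of differential transcendence degree $d$
correspond bijectively to the invariant subvarieties of $V$. The type $q_W$
corresponding to $W$ has
\[
 U(q_W)=\omega d+\iota(W),\qquad \MR(q_W)=\omega d+\cb(W).
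\]
\end{lemma}

\begin{proof}
Let $K$ be an algebraically closed differential field, and let $(x,b)\in Y$
have differential transcendence degree $d$ over $K$. Then $b$ is
differentially independent over $K$, and $t$ is differentially transcendental
over $K\langle b\rangle$. The elements $t',t'',\dots$ are algebraically
independent over $K\langle b\rangle(x)$, since a relation would make
$K\langle b,x\rangle$ of finite transcendence degree over $K\langle b\rangle$.

Let $f\in K\langle b\rangle[V]$ vanish at $x$, and let $f^*$ be obtained by
differentiating its coefficients. Then $f^*(x)+t'\,(vf)(x)=0$, so
$f^*(x)=(vf)(x)=0$. Hence the Zariski locus $W$ of $x$ over
$K\langle b\rangle$ is defined over the constants of $K\langle b\rangle$,
which are those of $K$, and it is invariant. It determines $\tp(x,b/K)$.
Conversely, every invariant $W$ arises, by adjoining independent elements
$t',t'',\dots$ to $K\langle b\rangle(W)$. Taking $K=\Uu$ gives the bijection.

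By quantifier elimination, a basis of neighborhoods of $q_W$ among these types
is given by the sets $\{q_{W_1}:W_1\subseteq W,\ W_1\not\subseteq Z\}$, for
$Z\subsetneq W$ Zariski closed. So $q_W$ has Cantor--Bendixson rank $\cb(W)$
among them. By \eqref{omega} they are exactly the types in $Y$ of Morley rank
at least $\omega d$. This gives $\MR(q_W)$.

Let $(x,b)$ realize $q_W$, and let $k$ be the algebraic closure of the field
of first integrals in $\Cc(x)$. It consists of constants, and has Lascar rank
$\iota(W)$ over $\Uu$. Let $K\supseteq\Uu(k)$ be algebraically closed, with
constant field $k_1$, and suppose $(x,b)$ still has differential transcendence
degree $d$ over $K$. By the above, $v$ acts on $k_1(x)$. The subfield $k(x)$
has field of $v$-constants $k$, so is linearly disjoint from $k_1$ over $k$.
Thus the locus of $x$ over $k_1$ is the base change of its locus over $k$.

So $\tp(x,b/\Uu(k))$ has only one extension to $K$ of differential
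transcendence degree $d$, namely the nonforking one. By \eqref{omega} its
Lascar rank is $\omega d$. The Lascar inequalities now give
$U(q_W)=\omega d+\iota(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\alpha=\omega d+u$ and $\beta=\omega d+r$, with $d\ge1$ and
$0\le u\le r<\omega$. Take the flow of Lemma~\ref{sets} with $e=u$, $m=0$ and
$h=r-u$. By Lemma~\ref{free} and \eqref{omega}, both $q_V$ and $Y$ have Lascar
rank $\alpha$ and Morley rank $\beta$.
\end{proof}

\begin{question}\label{open}
Does every infinite definable set $X$ of finite order satisfy
\[
 \ord(X)\ge2\MR(X)-2U(X)+1\,?
\]
Equivalently, is the bound in Theorem~\ref{B} always best possible? The first
case not decided here is whether a definable set of order $4$ can have Lascar
rank $2$ and Morley rank $4$. By Theorem~\ref{A}, a type can.
\end{question}

\end{document}
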